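\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sym}{\mathrm{sym}}

\title{\bf Real zeros of Hecke cusp forms\\ beyond the fourth root of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every holomorphic Hecke cusp form $f$ of large weight $k$ for the full modular group has $\gg k^{1/4}(\log k)^{1/2}$ real zeros. The best previous bound was $k^{1/4-\epsilon}$. We also show that there are at least $k^{1/2-\epsilon}$ real zeros unless $L(1,\sym^2f)$ is within a factor $O_\epsilon((\log\log k)^4)$ of its known lower bound, and that the Generalized Riemann Hypothesis gives $\gg\sqrt k\log\log k$ of them.
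\end{abstract}

\section{Introduction.}

Let
\[
f(z)=\sum_{n\ge1}\lambda(n)n^{\frac{k-1}2}e^{2\pi inz},\qquad \lambda(1)=1,
\]
be a Hecke cusp form of even weight $k$ for $PSL(2,\mathbb Z)$. The function $\lambda$ is real and multiplicative, and by the Hecke relations and Deligne's theorem \cite{De},
\begin{equation}\label{hecke}
\lambda(p^2)=\lambda(p)^2-1,\qquad |\lambda(n)|\le d(n).
\end{equation}
The set $\cZ(f)$ of zeros of $f$ on the modular surface becomes equidistributed as $k\to\infty$ (\cite{Ru}, \cite{HS}). Ghosh and Sarnak \cite{GS} call a zero \emph{real} if it lies on one of the segments
\[
\delta_1=\{iy:y\ge1\},\qquad \delta_2=\{\tfrac12+iy:y\ge\tfrac{\sqrt3}2\},\qquad \delta_3=\{e^{i\theta}:\tfrac\pi3\le\theta\le\tfrac\pi2\}.
\]
They predicted that the number $N_{real}(f)$ of real zeros has order $\sqrt k\log k$, and proved that $N_{real}(f)\gg_\epsilon k^{\frac14-\frac1{80}-\epsilon}$. Matom\"aki \cite{Ma} improved this to $k^{\frac14-\epsilon}$, and obtained power lower bounds on $\delta_1$ and $\delta_2$ separately. To our knowledge hers is the best unconditional bound valid for every $f$. Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} reached $k^{\frac12-\epsilon}$ on the Generalized Lindel\"of Hypothesis, and showed that for most $f$ a positive proportion of the zeros high in the cusp are real. For half-integral weight see \cite{Ja}.

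Our main result is unconditional and has no exceptional forms.

\begin{thm}\label{T1}
For every Hecke cusp form $f$ of sufficiently large weight $k$,
\[
N_{real}(f)\ \ge\ |\cZ(f)\cap\delta_2|\ \gg\ k^{\frac14}(\log k)^{\frac12}.
\]
\end{thm}

This is the case $Y=\sqrt k/\log k$ of an estimate in the Siegel sets $\mathcal F_Y=\{z:\Im z\ge Y\}$. The bound in \cite{Ma} is $(k/Y)^{\frac12-\epsilon}$ for $Y\gg\sqrt{k\log k}$. We remove the $\epsilon$ and extend the range below $\sqrt k$.

\begin{thm}\label{T2}
There is an absolute constant $c_0>0$ such that, for $\sqrt k/\log k\le Y\le c_0k$,
\[
|\cZ(f)\cap\mathcal F_Y\cap\delta_2|\gg (k/Y)^{\frac12}.
\]
\end{thm}

The implied constants are absolute. They are ineffective, as we use Siegel's theorem. All our lower bounds count distinct zeros.

One would like the exponent $\frac12-\epsilon$ in Theorem \ref{T1}. We do not achieve this for every form, because we cannot exclude that $\lambda(p)$ is zero or extremely small for nearly all $p\le\sqrt k$ (see Remark \ref{limit}). We can show that any exception is extreme in the following sense. It is known that $L(1,\sym^2f)\gg1/\log k$ for all $f$ (see the appendix to \cite{HL}), and a very slight improvement of this bound would suffice.

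\begin{thm}\label{T3}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, if $k\ge C_\epsilon$ and
\[
L(1,\sym^2f)\ge C_\epsilon\frac{(\log\log k)^4}{\log k},
\]
then $|\cZ(f)\cap\delta_2|\ge k^{\frac12-\epsilon}$.
\end{thm}

The region $y\gg\sqrt{k\log k}$ studied in \cite{GS}, \cite{Ma} and \cite{LMR} contains only $O(\sqrt{k/\log k})$ zeros in all. By working below it we can, conditionally, go past $\sqrt k$.

\begin{thm}\label{T4}
Let $\gamma>0$ and let $k$ be large in terms of $\gamma$. Suppose that for every $P$ with $\exp(\sqrt{\log k})\le P\le k^{1/10}$, at least $\gamma P/\log P$ primes $p\in(P,2P]$ have $|\lambda(p)|\ge\frac65$. Then
\[
|\cZ(f)\cap\delta_2|\gg_\gamma\sqrt k\log\log k .
\]
The hypothesis holds with $\gamma=\frac1{21}$ if $L(s,\sym^2f)$ and $L(s,\sym^4f)$ satisfy the Riemann Hypothesis.
\end{thm}

We now describe the proofs. At height $y=\frac{k-1}{4\pi n}$, the Fourier series of $f$ is concentrated on the terms within about $n/\sqrt k$ of $n$. As in \cite{GS}, we find zeros by comparing heights at which one term outweighs all the others. From that paper we also take the use of \eqref{hecke} to choose between $p$ and $p^2$, and the use of powers of $2$ to change sign on $\delta_2$. In Section 2 we add a recurrence argument. It shows that a well spread set of odd integers must interlace with one of its dilates by a power of $2$. We therefore need only upper bounds for pair correlations, and no results on primes or almost primes in short intervals.

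Section 3 collects the sieve estimates. If $\lambda(p)$ is not small for many primes of some suitable size, products of these primes give many zeros. This is done in Section 4 and leads to Theorem \ref{T3}. In the opposite case, treated in Section 5, we use integers $ab^2$ with $a$ small. The smallness of the $\lambda(p)$ now helps: the neighbours of $ab^2$ have coefficients of average size about $1/\log k$, so that $ab^2$ usually outweighs them even when it is nearly as large as $\sqrt k\log k$. The idea of exploiting small eigenvalues by sieving shifted coefficients is due to Holowinsky \cite{Ho}, and bounds of this kind were applied to sign-changes of $\lambda(n)$ in \cite{MR}. In Section 6 we prove Theorem \ref{T4}, using the integers at which $|\lambda(n)|$ is unusually large.

\section{Basic proposition.}

Throughout, $k$ is large. Put $\kappa=\frac{k-1}2$ and $y_x=\kappa/(2\pi x)$, and let $Z(x)$ be the number of $y>y_x$ with $f(\frac12+iy)=0$. Since $X/\log X$ is increasing,
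\begin{equation}\label{window}
X/\sqrt\kappa\le3\log X\qquad\text{for }3\le X\le\sqrt k\log k .
\end{equation}
For $H>0$ let
\[
R_H(n)=\sum_{m\ge1,\ m\ne n}|\lambda(m)|e^{-|m-n|/H}.
\]
We call $n$ \emph{dominant} if $|\lambda(n)|>3R_H(n)$ for some $H\ge n/\sqrt\kappa$.

\begin{lem}\label{dom}
If $n$ is dominant, then $f(\frac12+iy_n)$ is nonzero and has the sign of $(-1)^n\lambda(n)$.
\end{lem}

\begin{proof}
With $W(t)=(te^{1-t})^\kappa$ we have
\[
(e/n)^\kappa f(\tfrac12+iy_n)=\sum_{m\ge1}(-1)^m\lambda(m)W(m/n),
\]
and $W(1)=1$. Writing $u=|t-1|$, we have for $\kappa\ge16$
\[
-\log W(t)=\kappa(t-1-\log t)\ge\tfrac\kappa4\min(u^2,u)\ge\sqrt\kappa\,u-1 .
\]
So the terms $m\neq n$ contribute at most $eR_H(n)$ in absolute value.
\end{proof}

We quote Lemma 4.1 of \cite{GS}, for the prime $2$.

\begin{lem}\label{two}
For each $J\ge1$ there is an integer $b_0(J)$ such that, for every $f$, some integer $1\le b\le b_0(J)$ satisfies $\lambda(2^{bj})\ge\frac1{10}$ for all $1\le j\le J$.
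\end{lem}

For a finite nonempty set $\cN$ of positive integers, put
\[
E_T(\cN)=\#\{(n,n')\in\cN^2:|\log(n/n')|\le1/T\}.
\]
We say that $\cN$ is \emph{$(\rho,T)$-spread} if $E_T(\cN)\le|\cN|^2/(\rho T)$.

\begin{prop}\label{basic}
For each $0<\rho\le1$ there are an integer $K\ge1$ and a number $c>0$ with the following property. Let $x,T\ge1$. For $0\le i<K$ let $\cN_i\subset(16^ix,16^{i+1}x]$ be a $(\rho,T)$-spread set of odd integers on which $\lambda$ does not vanish, and let $\cN=\bigcup\cN_i$. Then there is a power of two $\omega\in[2,2^K]$ with $\lambda(\omega)\ge\frac1{10}$ such that
\[
Z(32^Kx)-Z(x)\ \ge\ cT-\#\{n\in\cN\cup\omega\cN:n\text{ is not dominant}\}.
\]
\end{prop}

\begin{proof}
Take $J=\lceil24/\rho\rceil$ and $K=Jb_0(J)$, and let $b$ be as in Lemma \ref{two}. Put $I_n=[\log n-1/T,\log n]$. By Cauchy--Schwarz applied to $\sum_{n\in\cN_i}1_{I_n}$, the set $S_i=\bigcup_{n\in\cN_i}I_n$ has measure at least $|\cN_i|^2/(TE_T(\cN_i))\ge\rho$. No point lies in more than two of the $S_i$. Hence there is a subset $\cN'\subset\cN$, on which $\lambda$ has constant sign, such that $S=\bigcup_{n\in\cN'}I_n$ has measure at least $\rho K/4$.

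The translates $S+jb\log2$, $1\le j\le J$, lie in an interval of length $5K$, and their measures add up to at least $6K$. So the measures of their pairwise intersections add up to at least $K$. It follows that for some $\omega=2^{bj}$ with $1\le j<J$, the set $S\cap(S+\log\omega)$ has measure at least $K/J^2\ge1/J$. It therefore contains at least $T/(4J)$ points $u$ at mutual distances at least $2/T$.

For each such $u$ there are $n,n'\in\cN'$ with $\log n$ and $\log\omega n'$ both in $[u,u+1/T]$, and these intervals are disjoint. The numbers
\[
(-1)^n\lambda(n)=-\lambda(n),\qquad(-1)^{\omega n'}\lambda(\omega n')=\lambda(\omega)\lambda(n')
\]
have opposite signs. If $n$ and $\omega n'$ are both dominant, Lemma \ref{dom} gives a zero of $f(\frac12+iy)$ strictly between $y_n$ and $y_{\omega n'}$. As $\cN\cup\omega\cN\subset(x,32^Kx]$, the result follows with $c=1/(4J)$.
\end{proof}

In applying the proposition we must obtain $\rho$ independently of $K$. We will do so by bounding $E_T(\cN_i)$ uniformly in $i$.

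\section{Sieve estimates.}

The first lemma is the standard upper bound sieve; see \cite[Chapter 6]{IK}.

\begin{lem}\label{sieve}
For $z\ge2$ there are real numbers $\theta_h$, supported on $1\le h\le z$, with $\theta_1=1$ and $|\theta_h|\le1$, such that
\[
\beta(n):=\sum_{h\mid n}\theta_h\ge0\quad(n\in\mathbb Z),\qquad0\le\sum_h\frac{\theta_h}h\ll\frac1{\log z}.
\]
In particular $\beta(n)=1$ if $n$ has no prime factor $\le z$.
\end{lem}

\begin{lem}\label{prod}
Let $\gamma>0$ and let $w$ be large in terms of $\gamma$. Let $\cQ$ be a set of primes with at least $\gamma P/\log P$ members in $(P,2P]$ whenever $w^{1/4}\le P\le w/2$. If $w\le x\le w^{10}$, then $(x,2x]$ contains $\gg_\gamma x/\log w$ squarefree integers with all their prime factors in $\cQ\cap(w^{1/4},w]$.
\end{lem}

\begin{proof}
Write $x=w^u$, $r=\lceil2u\rceil$ and $v=u/r\in[\frac13,\frac12]$. Choose $q_1<\dots<q_{r-1}$ in $\cQ\cap(w^{v-1/(20r)},w^v]$. Then $P=x/(q_1\cdots q_{r-1})$ lies in $[w^v,w^{v+1/20}]$, and there are $\gg P/\log w$ choices of $q_r\in\cQ\cap(P,2P]$. The products $q_1\cdots q_r$ are distinct, and the sum of $1/(q_1\cdots q_{r-1})$ over all choices is $\gg1$.
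\end{proof}

Put $\psi(n)=\prod_{p\mid n}(1+1/p)$, and recall that $\sum_{n\le N}\psi(n)^r\ll_rN$. Next we state two cases of Henriot's uniform version of the Nair--Tenenbaum theorem \cite{NT}. They are Corollaries 2 and 1 of \cite{He} respectively, with the discriminant factor bounded as in the remark following Corollary 1.

\begin{lem}\label{hen}
There is an absolute constant $C$ such that the following hold for large $x$ and $0<|j|\le x^{1/2}$, with absolute implied constants.
\begin{itemize}
\item[(i)] Let $g$ be multiplicative with $0\le g(n)\le d(n)$. Let $1\le a\le x^{1/2}$ be coprime to $j$, and let $\nu(p)$ be the number of roots of $an^2+j$ modulo $p$. Then
\[
\sum_{x<n\le2x}g(an^2+j)\ll\psi(aj)^Cx\prod_{2<p\le x}\Big(1-\frac{\nu(p)}p\Big)\prod_{p\le x}\Big(1+\frac{g(p)}p\Big)^2 .
\]
\item[(ii)] Let $F_1,F_2\ge0$ satisfy $F_i(mn)\le d(m)F_i(n)$ whenever $(m,n)=1$. Then
\[
\sum_{x<n\le2x}F_1(n)F_2(n+j)\ll\psi(j)^C\frac x{(\log x)^2}\sum_{m\le x}\frac{F_1(m)}m\sum_{m\le x}\frac{F_2(m)}m .
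\]
\end{itemize}
\end{lem}

To average (i) over $j$ we need the following.

\begin{lem}\label{sing}
Fix $A,r\ge1$, and put
\[
\mathfrak S_x(n)=\psi(n)^{C+1}\prod_{2<p\le x}\Big(1-\frac1p\Big(\frac np\Big)\Big).
\]
Then $\sum_{0<|n|\le N}\mathfrak S_x(n)^r\ll_{A,r}N$ for $N\le(\log x)^A$.
\end{lem}

\begin{proof}
Write $4n=Dl^2$, where $D$ is $1$ or a fundamental discriminant. If $D=1$ the product is at most $1$. Otherwise the Siegel--Walfisz theorem gives $\sum_{p>x}\chi_D(p)/p\ll_A1$, so the product is $\ll\psi(n)/L(1,\chi_D)$. By \cite[Theorem 2]{GrS} and the remark following it,
\[
\sum_{|D|\le y}L(1,\chi_D)^{-2r}\ll_ry ,
\]
the sum being over fundamental discriminants $D\ne1$. Take $y=4N/l^2$ and sum over $l$. The lemma follows by Cauchy--Schwarz and the bound for the moments of $\psi$.
\end{proof}

\section{Forms with many coefficients that are not small.}

\begin{prop}\label{dense}
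For each $0<\eta\le\frac1{10}$ there is $\vartheta>0$ such that the following holds when $X$ is large in terms of $\eta$ and $X\le\sqrt k\log k$. Let $X^{1/2}\le M\le X^{1-3\eta}$, and let $\cA\subset(M,2M]$ be a set of at least $MX^{-\vartheta}$ odd integers $a$ with $|\lambda(a)|\ge1/X$. Then $Z(X)\gg_\eta M$.
\end{prop}

\begin{proof}
Implied constants depend only on $\eta$. There is $\sigma=\sigma(\eta)\in(0,\frac12]$ such that
\begin{equation}\label{vdc}
\sum_{N<n\le2N}n^{it}=\int_N^{2N}u^{it}\,du+O(N^{1-\sigma})\qquad(N\ge X^{\eta/2},\ |t|\le2X).
\end{equation}
For $|t|\le N^{1/2}$ this is Euler summation. For larger $|t|$ the integral is $O(N^{1/2})$ and the sum is bounded by van der Corput's estimates \cite[Chapter 8]{IK}. We take $\vartheta=\sigma\eta/3$, $T=M$ and $x=MX^{2\eta}$.

Let $i\ge0$ with $16^i\le X^{\eta/2}$, and put $D=4^iX^\eta$. If at least half of the primes $p\in(D,2D]$ have $|\lambda(p^2)|\ge\frac12$, let $\mathcal D$ consist of their squares and put $\ell=2$. Otherwise, by \eqref{hecke}, at least half have $\lambda(p)^2>\frac12$. In that case fix one such prime $p_0$, let $\mathcal D$ consist of its products with the others, and put $\ell=1$. In both cases $\mathcal D\subset(D^2,4D^2]$ has $\gg D/\log D$ elements, and $|\lambda|\ge\frac12$ on $\mathcal D$. Define
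\[
\cN_i=\{am:a\in\cA,\ m\in\mathcal D,\ (a,m)=1\}\subset(16^ix,16^{i+1}x].
\]
Each $m$ is coprime to all but at most $4M/D\le|\cA|/2$ elements of $\cA$. Each product arises $O(1)$ times, since it has $O(1)$ prime factors exceeding $X^\eta$. Thus $|\cN_i|\gg|\cA|D/\log D$.

Let $\beta$ be as in Lemma \ref{sieve} with $z=X^\vartheta$, and put
\[
U(t)=\sum_{a\in\cA}a^{it},\qquad V(t)=\sum_{D<n\le2D}\beta(n)n^{it}.
\]
We majorize the primes by $\beta$. Since the Fej\'er kernel $\frac1T\int_{-T}^T(1-|t|/T)e^{itu}dt$ is non-negative, and at least $\frac12$ for $|u|\le1/T$, we get
\[
E_T(\cN_i)\le\frac2T\int_{-T}^T|U(t)|^2|V(\ell t)|^2\,dt .
\]
By \eqref{vdc}, for $|t|\le2T$,
\[
V(t)=\sum_h\frac{\theta_h}h\int_D^{2D}u^{it}\,du+O(zD^{1-\sigma})\ll\frac D{(1+|t|)\log D}+DX^{-2\vartheta}.
\]
With the first term we use $|U|\le|\cA|$. With the second we use the mean value theorem for Dirichlet polynomials, which gives $\int_{-T}^T|U|^2\ll M|\cA|\le X^\vartheta|\cA|^2$. Hence
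\[
E_T(\cN_i)\ll\frac{|\cA|^2D^2}{T(\log D)^2}\ll\frac{|\cN_i|^2}T
\]
uniformly in $i$, and Proposition \ref{basic} applies with $\rho$ depending only on $\eta$.

Every $n\in\cN\cup\omega\cN$ satisfies $n\le32^Kx\le32^KX^{1-\eta}$ and $|\lambda(n)|\ge1/(20X)$. By \eqref{window} we may take $H=X^{-\eta/2}$, and then $R_H(n)\ll X\exp(-X^{\eta/2})$. So all these $n$ are dominant, and $Z(X)\ge cM$.
\end{proof}

Call a prime $p$ \emph{active} if $|\lambda(p)|>p^{-2/3}$. Call $P\in\{2,4,8,\dots\}$ \emph{rich} if $(P,2P]$ contains at least $P/(\log2P)^2$ active primes.

\begin{cor}\label{rich}
For each $0<\eta\le\frac1{10}$ there is $A\ge5$ such that the following holds when $X$ is large in terms of $\eta$ and $X\le\sqrt k\log k$. If there is a rich $P\in[(\log X)^A,X^\eta]$, then $Z(X)\gg_\eta X^{1-5\eta}$.
\end{cor}

\begin{proof}
Take $A=5/\vartheta$, and let $r$ be the largest integer with $(2P)^r\le X^{1-3\eta}$. Then $r\le\log X/(A\log\log X)$, and $P^r\ge X^{1-5\eta}$. Since $\binom Nr\ge(N/r)^r$, the number of products of $r$ distinct active primes from $(P,2P]$ is at least
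\[
\big(P/(\log X)^3\big)^r\ge(2P)^rX^{-4/A}.
\]
These products are odd, have $|\lambda|\ge1/X$, and lie in $(P^r,(2P)^r]$. One of the $r$ dyadic pieces $(M,2M]$ of this interval contains at least $MX^{-5/A}$ of them, so Proposition \ref{dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $X=\sqrt k$ and $\eta=\min(\frac\epsilon5,\frac1{10})$. If $|\cZ(f)\cap\delta_2|<k^{\frac12-\epsilon}$ and $k$ is large, Corollary \ref{rich} shows that no $P\in[(\log X)^A,X^\eta]$ is rich. The primes in this range then contribute $O(1)$ to $\sum\lambda(p)^2/p$. Using $|\lambda(p)|\le2$ for the other primes, we find that with $x=k^8$,
\[
\sum_{p\le x}\frac{\lambda(p)^2}p\le4\log\log\log k+O_\epsilon(1).
\]
The standard bound for non-negative multiplicative functions \cite[Chapter III.3]{Te} gives
\[
\sum_{n\le x}\lambda(n)^2\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{\lambda(p)^2}p\Big)\ll_\epsilon x\frac{(\log\log k)^4}{\log k}.
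\]
On the other hand, $\sum\lambda(n)^2n^{-s}=\zeta(s)L(s,\sym^2f)/\zeta(2s)$. Fix a smooth $\phi\ge0$ with integral $1$ supported in $[\frac12,1]$. Mellin inversion and the convexity bound on $\Re s=\frac34$ give
\[
\sum_n\lambda(n)^2\phi(n/x)=\frac{L(1,\sym^2f)}{\zeta(2)}x+O(kx^{3/4}).
\]
Hence $L(1,\sym^2f)\ll_\epsilon(\log\log k)^4/\log k$, which proves the theorem.
\end{proof}

\section{Sign-changes on \texorpdfstring{$\delta_2$}{delta 2}: the general lower bound.}

We now prove Theorem \ref{T2}, and with it Theorem \ref{T1}. Putting $X=\kappa/(2\pi Y)$, it suffices to show that
\begin{equation}\label{goal}
Z(X)\gg X^{1/2}\qquad\text{for }X_0\le X\le\sqrt k\log k,
\end{equation}
where $X_0$ is a large absolute constant.

Let $w=X^{1/10}$, and let $A$ be given by Corollary \ref{rich} with $\eta=\frac1{10}$. By that corollary we may assume that no rich number lies in $[(\log X)^A,w]$. Let $P$ be the largest rich number below $(\log X)^A$, and let $\cA$ be the set of active primes in $(P,2P]$. If there is no such rich number, put $P=1$ and $\cA=\{1\}$. Put $z=2P$, and let $\cQ$ be the set of primes in $(z,w]$ that are not active. No power of two in $[z,w]$ is rich. Hence $\cQ$ satisfies the hypothesis of Lemma \ref{prod} with $\gamma=\frac12$, and
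\begin{equation}\label{setup}
z\le2(\log X)^A,\qquad|\cA|\gg\frac P{(\log z)^2},\qquad\sum_{z<p\le X,\ p\notin\cQ}\frac1p\ll1 .
\end{equation}

For $X^{1/3}\le B\le X^{1/2}$, let $\cB$ be the set of squarefree $b\in(B,2B]$ with all prime factors in $\cQ$, and put
\[
\cN(B)=\{ab^2:a\in\cA,\ b\in\cB\}\subset(PB^2,8PB^2].
\]
These integers are odd and distinct. As $(a,b)=1$, \eqref{hecke} gives
\begin{equation}\label{size}
|\lambda(ab^2)|\ge z^{-2/3}\prod_q(1-q^{-4/3})\gg P^{-2/3}.
\end{equation}
The sieve will cost us powers of $\log z$. The multipliers $a$ are there to repay this loss with a power of $P$.

\subsection{Spacing.}

\begin{lem}\label{space}
If $1\le T\le|\cA|B/\log z$, then $\cN(B)$ is $(\rho,T)$-spread for an absolute constant $\rho>0$.
\end{lem}

\begin{proof}
Let $m$ run over the squarefree integers up to $w^{1/4}$ with all prime factors in $\cQ$. By \eqref{setup},
\[
\sum_m\frac1m\ge\prod_{p\le w,\ p\notin\cQ}\Big(1+\frac1p\Big)^{-1}\sum_{n\le w^{1/4}}\frac{\mu^2(n)}n\gg\frac{\log w}{\log z}.
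\]
Applying Lemma \ref{prod} with $x=B/m$ for each $m$, we get $|\cB|\gg B/\log z$. Therefore
\begin{equation}\label{count}
|\cN(B)|\gg|\cA|B/\log z\gg\max(T,B).
\end{equation}

Suppose that $|\log(ab^2/a'b'^2)|\le1/T$. Then $|b-b'\sqrt{a'/a}|\le\Delta:=2B/T$. The solutions with $a=a'$ number $\ll|\cN(B)|(1+B/T)$, which is $\ll|\cN(B)|^2/T$ by \eqref{count}.

Now fix $a\ne a'$, and let $\beta$ be as in Lemma \ref{sieve}. The number of pairs $(b,b')$ is at most
\begin{equation}\label{pairs}
\sum_{1\le b'\le2B}\ \sum_{\substack{b\in\mathbb Z\\|b-b'\sqrt{a'/a}|\le\Delta}}\beta(b)\beta(b')=\sum_{h,h'}\theta_h\theta_{h'}\sum_{1\le n\le2B/h'}\#\Big\{m\in\mathbb Z:|m-\alpha n|\le\frac\Delta h\Big\},
\end{equation}
where $\alpha=(h'/h)\sqrt{a'/a}$. This number is irrational, it is at most $2z$, and its square is rational with denominator at most $z^3$. If $l\ge1$ and $m$ is the integer nearest to $l\alpha$, then
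\[
\|l\alpha\|=\frac{|l^2\alpha^2-m^2|}{l\alpha+m}\ge\frac1{5lz^4}.
\]
By the Erd\H os--Tur\'an inequality, for any $L\ge1$ the sum over $n$ in \eqref{pairs} equals
\[
\frac{4B\Delta}{hh'}+O\Big(\Delta+\frac BL+\sum_{l\le L}\frac1{l\|l\alpha\|}\Big).
\]
With $L=B^{1/2}$ the error is $O(\Delta+z^4B^{1/2})$. So \eqref{pairs} is
\[
4B\Delta\Big(\sum_h\frac{\theta_h}h\Big)^2+O(z^2\Delta+z^6B^{1/2})\ll\frac{B^2}{T(\log z)^2},
\]
because $T\ll zB$ and $z\le2(\log X)^A$. Summing over $a\ne a'$ and using \eqref{count} completes the proof.
\end{proof}

\subsection{The neighbours of \texorpdfstring{$ab^2$}{ab2}.}

\begin{lem}\label{nbr}
Let $v\le(\log X)^{A+1}$ be a positive integer with no prime factor exceeding $z$, and let $0<H\le3\log X$. Then
\[
\sum_{B<b\le2B}R_H(vb^2)\ll v^{1/24}(\log z)^4\frac{BH}{\log X}+1 .
\]
\end{lem}

\begin{proof}
The terms $m=vb^2+j$ with $|j|>(\log X)^3$ contribute $O(1)$ in total, by \eqref{hecke}. Let $0<|j|\le(\log X)^3$. Define a multiplicative function $g$ by $g(q)=q^{-2/3}$ for $q\in\cQ$, and $g(p^l)=l+1$ on all other prime powers. Then $|\lambda(n)|\le g(n)\le d(n)$, and by \eqref{setup},
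\[
\prod_{p\le B}(1+g(p)/p)^2\ll(\log z)^4 .
\]
Put $v_0=v/(v,j)$ and $j_0=j/(v,j)$. Since $v$ has no prime factor in $\cQ$,
\[
|\lambda(vb^2+j)|\le d(v)\,g(v_0b^2+j_0).
\]
For $p\nmid2vj$ the polynomial $v_0b^2+j_0$ has $\nu(p)=1+(\frac{-vj}p)$ roots modulo $p$. Hence
\[
\prod_{2<p\le B}\Big(1-\frac{\nu(p)}p\Big)\ll\frac{\psi(vj)}{\log B}\prod_{2<p\le B}\Big(1-\frac1p\Big(\frac{-vj}p\Big)\Big),
\]
and Lemma \ref{hen}(i) gives
\[
\sum_{B<b\le2B}|\lambda(vb^2+j)|\ll d(v)(\log z)^4\frac B{\log X}\,\mathfrak S_B(-vj).
\]
By H\"older's inequality and Lemma \ref{sing}, for $0<J\le(\log X)^3$,
\[
\sum_{0<|j|\le J}\mathfrak S_B(-vj)\ll J^{24/25}\Big(\sum_{0<|n|\le vJ}\mathfrak S_B(n)^{25}\Big)^{1/25}\ll v^{1/25}J .
\]
By partial summation, the sum of $\mathfrak S_B(-vj)e^{-|j|/H}$ over our range of $j$ is $\ll v^{1/25}H$. Finally $d(v)v^{1/25}\ll v^{1/24}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}.}

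Let $K$ and $c$ be the absolute constants given by Proposition \ref{basic} for the $\rho$ of Lemma \ref{space}. Let $\Lambda\ge1$ be a constant to be chosen, with $X_0$ large in terms of it. Put
\[
x=\frac X{32^K\Lambda P^{3/4}},\qquad B_0=\Big(\frac xP\Big)^{1/2},\qquad T=\frac{|\cA|B_0}{\log z},\qquad H=\frac{3\log X}{\Lambda P^{3/4}} .
\]
For $0\le i<K$ we have $X^{1/3}\le4^iB_0\le X^{1/2}$. By Lemma \ref{space}, the sets $\cN_i=\cN(4^iB_0)$ satisfy the hypotheses of Proposition \ref{basic}.

Every $n\in\cN\cup\omega\cN$ has the form $vb^2$ with $v\in\cA\cup\omega\cA$, and $n/\sqrt\kappa\le H$ by \eqref{window}. If $n$ is not dominant, then $R_H(n)\gg P^{-2/3}$ by \eqref{size}. By Lemma \ref{nbr}, the number of such $n$ is
\[
\ll P^{2/3}|\cA|\Big(\frac{P^{1/24}(\log z)^4B_0}{\Lambda P^{3/4}}+1\Big)\ll\frac{(\log z)^5}{P^{1/24}}\cdot\frac T\Lambda+P^2\ll\frac T\Lambda ,
\]
with implied constants independent of $\Lambda$. We fix $\Lambda$ so that this number is at most $cT/2$. Then by \eqref{setup},
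\[
Z(X)\ge\frac{cT}2\gg X^{1/2}\frac{P^{1/8}}{(\log2P)^3}\gg X^{1/2}.
\]
This is \eqref{goal}. \qed

\begin{rem}\label{limit}
If $\lambda(p)=0$ for all $p\le X$, the only $n\le X$ with $\lambda(n)\ne0$ are the squares. So \eqref{goal} cannot be improved by counting dominant terms unless this possibility is excluded. Heuristically, the range of $X$ is also the limit of the method. Once $X$ is much larger than $\sqrt k\log k$, the window of length $X/\sqrt k$ about a square should usually contain primes, and we have no control over their eigenvalues beyond \eqref{hecke}.
\end{rem}

\section{More than \texorpdfstring{$\sqrt k$}{root k} real zeros.}

We first verify the last assertion of Theorem \ref{T4}. For $j=2,4$ the function $L(s,\sym^jf)$ is entire (\cite{GJ}, \cite{Ki}, \cite{KS}), and its Riemann Hypothesis gives $\sum_{P<p\le2P}\lambda(p^j)\log p\ll P^{1/2}(\log kP)^2$; see \cite[Theorem 5.15]{IK}. Hence, in our range of $P$, the quantity
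\[
\lambda(p)^4-\tfrac32\lambda(p)^2=\lambda(p^4)+\tfrac32\lambda(p^2)+\tfrac12
\]
has mean $\frac12+o(1)$ over $p\in(P,2P]$. It is always at most $10$, and it is at most $0$ when $|\lambda(p)|<\frac65$. So we may take $\gamma=\frac1{21}$.

Now assume the hypothesis of the theorem. Implied constants may depend on $\gamma$. Put $w=k^{1/10}$ and $z=w^\eta$, where the constant $0<\eta\le\frac14$ is chosen below. Let $\cM$ be the set of odd squarefree integers with no prime factor exceeding $z$. For $\tau>0$ define
\[
F_\tau(n)=\min\Big(1,\frac{|\lambda(n)|}\tau\Big),\qquad\Phi(\tau)=\sum_{m\in\cM}\frac{F_\tau(m)}m,\qquad G(\tau)=\sum_{\substack{m\in\cM\\|\lambda(m)|\ge\tau}}\frac1m .
\]
Then $G\le\Phi$, and $F_\tau(mn)\le d(m)F_\tau(n)$ for $(m,n)=1$.

\begin{lem}\label{tilt}
For $k$ large in terms of $\gamma$ and $\eta$, there is a continuous function $s\mapsto\tau_s>0$ on $[\frac14,\frac34]$ such that, with implied constants independent of $\eta$,
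\begin{itemize}
\item[(i)] $\Phi(\tau_se^u)\ll e^{-u/4}G(\tau_s)$ for all $u\ge0$;
\item[(ii)] $|\log\tau_s|+|\log\Phi(\tau_s)|\ll\log\log k$;
\item[(iii)] $\log\Phi(\tau_{1/4})-\log\Phi(\tau_{3/4})\gg\log\log k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Pi(s)=\prod_{2<p\le z}(1+|\lambda(p)|^s/p)$, and give $m\in\cM$ the probability $|\lambda(m)|^s/(m\Pi(s))$. Then $\xi=\log|\lambda(m)|$ is a sum of independent variables, one for each odd $p\le z$ with $\lambda(p)\ne0$. The variable attached to $p$ equals $\log|\lambda(p)|$ with probability $|\lambda(p)|^s/(p+|\lambda(p)|^s)$, and $0$ otherwise. The mean of $\xi$ is $t=(\log\Pi)'(s)$ and its variance is $\sigma^2=(\log\Pi)''(s)$. We put $\tau_s=e^t$.

The functions $y^s|\log y|^j$, $0\le j\le3$, are uniformly bounded on $(0,2]$. So $\log\Pi$, $t$, $\sigma^2$ and the sum of the absolute third central moments are all $O(\log\log k)$. The hypothesis of the theorem gives $\sigma^2\gg\log\log k$. By the Berry--Esseen theorem, the distribution function of $(\xi-t)/\sigma$ is within $O(1/\sigma)$ of the standard normal one. Hence $\xi$ lies in any given unit interval with probability $\ll1/\sigma$, and it lies in $[t,t+C_1]$ with probability $\gg1/\sigma$ if $C_1$ is a large constant. Therefore
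\[
\Phi(e^{t+u})=\Pi e^{-s(t+u)}\,\mathbb E\min\big(e^{-s(\xi-t-u)},e^{(1-s)(\xi-t-u)}\big)\ll\frac{\Pi e^{-s(t+u)}}\sigma ,
\]
while
\[
G(e^t)=\Pi e^{-st}\,\mathbb E\big(e^{-s(\xi-t)}1_{\xi\ge t}\big)\gg\frac{\Pi e^{-st}}\sigma .
\]
This proves (i), and shows that $\Phi(\tau_s)\asymp\Pi e^{-st}(\log\log k)^{-1/2}$. Part (ii) follows. So does (iii), since $\frac d{ds}(\log\Pi-st)=-s\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\tau=\tau_s$. Writing $\log m=\sum_{p\mid m}\log p$, we have
\[
\sum_{m\in\cM}\frac{F_\tau(m)\log m}m\le\sum_{p\le z}\frac{2\log p}p\,\Phi(\tau)\le3\Phi(\tau)\log z .
\]
So the terms $m>w^{1/4}$ contribute at most $12\eta\Phi(\tau)$ to $G(\tau)$. By Lemma \ref{tilt}(i) we may fix $\eta=\eta(\gamma)$ so that the remaining terms contribute $\gg\Phi(\tau)$.

Put $\mu=\Phi(\tau)/\log k$ and let $k^{1/3}\le y\le k$. Multiply each remaining $m$ by the integers in $(y/m,2y/m]$ supplied by Lemma \ref{prod} for $\cQ=\{p:|\lambda(p)|\ge\frac65\}$. This gives
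\begin{equation}\label{first}
\#\{n\in(y,2y]:n\text{ odd},\ |\lambda(n)|\ge\tau\}\gg\mu y .
\end{equation}
Every integer is a product of an element of $\cM$ and a coprime integer $m'$ that is not exactly divisible by any odd prime $p\le z$. The sum of $d(m')/m'$ over such $m'\le k$ is $O(1)$. Hence $\sum_{n\le k}F_{\tau'}(n)/n\ll\Phi(\tau')$ for all $\tau'>0$. By Lemmas \ref{hen}(ii) and \ref{tilt}(i),
\begin{equation}\label{second}
\sum_{y<n\le2y}F_\tau(n)F_{\tau e^u}(n+j)\ll\psi(j)^Ce^{-u/4}\mu^2y\qquad(u\ge0,\ 0<|j|\le y^{1/2}).
\end{equation}

Let $\Lambda\ge1$ be a constant to be chosen, and put $T=\sqrt k/\Lambda$ and $x=T/\mu$. By Lemma \ref{tilt}(ii), $x=\sqrt k(\log k)^{O(1)}$. For $16^i\le\log k$, let $\cN_i$ be the set in \eqref{first} with $y=16^ix$. Then $|\cN_i|\gg\mu y\ge T$, and by \eqref{second},
\[
E_T(\cN_i)\le|\cN_i|+\sum_{0<|j|\le2y/T}\ \sum_{y<n\le2y}F_\tau(n)F_\tau(n+j)\ll|\cN_i|+\frac{\mu^2y^2}T\ll\frac{|\cN_i|^2}T .
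\]
So Proposition \ref{basic} applies, with $\rho$, $K$ and $c$ depending only on $\gamma$.

Take $H=32^Kx/\sqrt\kappa\ll1/(\Lambda\mu)$. If $n\in\cN\cup\omega\cN$ is not dominant, then $F_\tau(n)\ge\frac1{10}$ and
\[
\sum_{j>-n,\ j\ne0}F_{\tau\exp(|j|/H)}(n+j)\ge\min\Big(1,\frac{R_H(n)}\tau\Big)\ge\frac1{30}.
\]
We multiply by $F_\tau(n)$ and sum over $x<n\le32^Kx$. The terms with $|j|>x^{1/2}$ contribute $O(1)$ by \eqref{hecke}, since $H$ and $1/\tau$ are at most $(\log k)^{O(1)}$. By \eqref{second}, the number of non-dominant $n$ is therefore
\[
\ll1+\mu^2x\sum_{j\ge1}\psi(j)^Ce^{-j/(4H)}\ll1+\mu^2xH\ll T/\Lambda .
\]
Fixing $\Lambda$ large enough, we conclude that
\[
Z(32^Kx)-Z(x)\gg\sqrt k,\qquad\text{where }x=\frac{\sqrt k\log k}{\Lambda\,\Phi(\tau_s)} .
\]
As $s$ runs over $[\frac14,\frac34]$, $\log x$ varies continuously, and by Lemma \ref{tilt}(iii) it covers an interval of length $\gg\log\log k$. We may thus choose $\gg\log\log k$ values of $s$ for which the intervals $(x,32^Kx]$ are disjoint. The zeros obtained have height $\sqrt k(\log k)^{O(1)}$, so they lie on $\delta_2$, and the theorem follows.
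\end{proof}

\end{document}
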